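\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\GL{\textnormal{GL}}
\newcommand\SL{\textnormal{SL}}
\newcommand\SU{\textnormal{SU}}

\begin{document}

\title{Chains of punctured tori as twisted homology products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nichols proved that solvable representations of bounded derived length, or of bounded dimension, cannot certify the tautness of all taut sutured handlebodies. We give a short proof. Our examples are chains of thickened punctured tori glued along annuli, and one exact sequence determines all of their certifying representations.
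\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The boundary of a \emph{sutured} $3$-manifold $M$ is divided into two surfaces $R_+$ and $R_-$. Following Gabai~\cite{gabai}, one calls $M$ \emph{taut} when it is irreducible and neither surface can be simplified within its homology class. For instance, the complement of a minimal genus Seifert surface of a knot is taut.

Tautness can be established by linear algebra. A representation $\alpha:\pi_1(M)\to\GL(V)$ \emph{certifies} $M$, and $M$ is an \emph{$\alpha$-homology product}, if both inclusions $R_\pm\to M$ induce isomorphisms on homology with coefficients twisted by $\alpha$. The name comes from the following criterion, which we quote in the form of \cite[Theorem~3.2]{AD}.

\begin{theorem}[Friedl--Kim {\cite[\S3]{FK13}}]\label{Thm:FK}
Let $M$ be a connected, irreducible sutured manifold, other than a solid torus without sutures. If some representation certifies $M$, then $M$ is taut.
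\end{theorem}

This criterion needs only classical algebraic topology. Friedl and Kim also prove a much deeper converse, which we do not use. Agol and Dunfield~\cite{AD} conjectured that a taut $M$ is always certified by a representation to $\SL_2(\C)$. Nichols~\cite{nichols} showed that no such bound on dimension is possible for representations with solvable image, even when $M$ is a handlebody. Our purpose is to give a simpler proof of her result.

\subsection{Statement of Results}

The first sentence of the following theorem is \cite[Theorem~7.1]{nichols}. The second records what our construction adds.

\begin{theorem}\label{Thm:solv}
For each $K\ge1$, some taut sutured handlebody is certified by no solvable representation of derived length less than $K$. There is such a handlebody $M_K$ of genus $K+1$, and another of genus $6K+2$ with a single suture.
\end{theorem}

From this we recover Theorems~1.5, 1.7 and~1.8 of \cite{nichols}, in that order.

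\begin{corollary}\label{Cor:dim}
The taut sutured handlebodies $M_K$ have the following properties.
\begin{enumerate}
\item The genus-two handlebody $M_1$ is not a rational homology product.
\item For $g\ge3$, no one-dimensional representation certifies the genus-$g$ handlebody $M_{g-1}$.
\item There is a function $\varphi$, with $\varphi(K)\to\infty$, such that no solvable representation $\pi_1(M_K)\to\GL_n(\C)$ with $n\le\varphi(K)$ certifies $M_K$.
\end{enumerate}
\end{corollary}

Nichols starts from a genus-three example, checked by a matrix computation. At each inductive step she joins two copies of the previous example, passing from genus $g$ to $2g+1$, and reroutes a system of curves on the boundary. She then proves tautness by a three-stage sutured manifold decomposition, followed by a Fox calculus argument and a perturbation of the representation.

We keep her guiding idea, which is to use iterated commutators to place a curve deep in the derived series. However, we make this curve the core of an annulus along which two products are glued. A manifold assembled in this way is certified exactly when no gluing curve acts with eigenvalue $1$. This one fact gives both the tautness and the obstruction, so the curve diagrams, the decompositions and the Fox calculus are no longer needed.

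The sufficiency of the eigenvalue condition is modeled on the argument of Agol and Dunfield for books of $I$-bundles \cite[Theorem~4.1]{AD}. Stacking punctured tori to produce iterated commutators is the familiar idea of a grope (see \cite[Chapter~2]{FQ}). Our uses of sutured one-handles and of Zassenhaus's theorem follow \cite{nichols}.

Section~\ref{s:defs} fixes conventions, and Section~\ref{s:glue} proves the eigenvalue criterion. In Section~\ref{s:solv} we build the examples and prove Theorem~\ref{Thm:solv} and Corollary~\ref{Cor:dim}.

\section{Basic definitions and conventions}\label{s:defs}

\subsection{Sutured manifolds}

\begin{definition}
A \emph{sutured manifold} is a compact oriented $3$-manifold $M$ with a decomposition $\partial M=R_+\cup R_-$ into two subsurfaces, possibly disconnected, which meet in their common boundary $\gamma$. The components of $\gamma$ are the \emph{sutures}. We orient $R_+$ by the outward normal and $R_-$ by the inward normal.

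We call $M$ \emph{taut} if it is irreducible and $R_\pm$ are incompressible and minimize $\chi_-$ in their class in $H_2(M,N(\gamma);\Z)$. Here $N(\gamma)$ is a neighborhood of $\gamma$ in $\partial M$, and $\chi_-$ of a surface is the sum of $\max\{0,-\chi\}$ over its components.
\end{definition}

\subsection{Representations and twisted homology}

Representations act on nonzero finite-dimensional complex vector spaces. We write $E_\alpha$ for the local system defined by $\alpha:\pi_1(M)\to\GL(V)$, so $\alpha$ certifies $M$ exactly when
\[
H_*(M,R_+;E_\alpha)=H_*(M,R_-;E_\alpha)=0.
\]

For a group $G$, put $G^{(0)}=G$ and $G^{(i+1)}=[G^{(i)},G^{(i)}]$. A representation $\alpha$ of $G$ is \emph{solvable} if it is trivial on some $G^{(d)}$. The least such $d$ is its \emph{derived length}, called its degree in \cite{nichols}.

\section{Gluing products along annuli}\label{s:glue}

Let $S$ be a compact oriented surface, possibly disconnected, and let $P=S\times I$, where $I=[0,1]$. Choose a finite union $A_+$ of disjoint closed annuli in the interior of $S\times1$, and another, $A_-$, in the interior of $S\times0$. Identify $A_+$ with $A_-$ by a homeomorphism respecting the orientations they inherit from $S$. The quotient of $P$ is an oriented $3$-manifold $M$, which we assume is connected. Write $A\subset M$ for the common image of $A_\pm$. We make $M$ a sutured manifold by setting
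\[
R_+=\overline{(S\times1)-A_+}\ \cup\ \big(\partial S\times[\tfrac12,1]\big),
\qquad
R_-=\overline{(S\times0)-A_-}\ \cup\ \big(\partial S\times[0,\tfrac12]\big).
\]
Its sutures are the components of $\partial A$ and of $\partial S\times\frac12$.

\begin{lemma}\label{Lem:glue}
A representation $\alpha:\pi_1(M)\to\GL(V)$ certifies $M$ if and only if $\alpha(c)-1$ is invertible for the core $c$ of every component of $A$.
\end{lemma}

\begin{proof}
All homology has coefficients in $E_\alpha$. The twisted chain complex of a circle $c$ is $V\xrightarrow{\alpha(c)-1}V$. So the condition on the cores is equivalent to $H_0(A)=0$, and it implies $H_*(A)=H_*(\partial A)=0$.

Instead of identifying $A_+$ with $A_-$, join them by a copy of $A\times I$, and call the result $\widehat M$. Collapsing $A\times I$ to $A$ gives a homotopy equivalence $\widehat M\to M$ which is the identity on $R_+\subset P$. By excision, and because $P$ deformation retracts to $R_+\cup A_+$, we have
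\[
H_k(P,R_+)\cong H_k(A,\partial A),
\qquad
H_k(\widehat M,P)\cong H_k(A\times I,A\times\partial I)\cong H_{k-1}(A).
\]
The exact sequence of the triple $(\widehat M,P,R_+)$ therefore reads
\[
\cdots\to H_k(A,\partial A)\to H_k(M,R_+)\to H_{k-1}(A)\to H_{k-1}(A,\partial A)\to\cdots.
\]

If the condition holds, all the terms involving $A$ vanish. Then $H_*(M,R_+)=0$, and by symmetry $H_*(M,R_-)=0$. Conversely, $H_0(A,\partial A)=0$, so $H_1(M,R_+)$ always surjects onto $H_0(A)$. Thus if $\alpha$ certifies $M$, then $H_0(A)=0$.
\end{proof}

\section{Examples which are not solvable homology products of small derived length}\label{s:solv}

\begin{construction}
Let $S_0$ be an annulus and let $S_1,\ldots,S_K$ be tori with one boundary component, all oriented. In the interior of each $S_i$, take a boundary-parallel annulus $Z_i$. For $i\ge1$, take oriented simple closed curves $x_i,y_i\subset S_i$ which cross once. Give them annular neighborhoods $X_i,Y_i$ which meet in a square and miss $Z_i$.

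Define $M_K$ as in Section~\ref{s:glue}, with $S=S_0\sqcup\cdots\sqcup S_K$, by gluing
\[
Z_{i-1}\times1\ \text{ to }\ X_i\times0
\qquad\text{and}\qquad
Y_i\times1\ \text{ to }\ Z_{i-1}\times0
\qquad(1\le i\le K).
\]
These annuli are pairwise disjoint, since $X_i$ and $Y_i$ are used on opposite sides of $S_i\times I$. Orient the core of $Z_0$ arbitrarily, and for $i\ge1$ orient the core of $Z_i$ to be freely homotopic to $[x_i,y_i]$. We choose the gluings to match the oriented cores. This is possible because an annulus has an orientation-preserving homeomorphism reversing its core.
\end{construction}

\begin{lemma}\label{Lem:chain}
The manifold $M_K$ is a handlebody of genus $K+1$. Its fundamental group has a free basis $u_0,t_1,\ldots,t_K$ in which the cores of the gluing annuli are represented by $u_0,\ldots,u_{K-1}$, where
\begin{equation}\label{Eqn:rec}
u_i=[u_{i-1},\,t_iu_{i-1}t_i^{-1}].
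\end{equation}
\end{lemma}

\begin{proof}
Start with the solid torus $M_0=S_0\times I$, and obtain $M_i$ from $M_{i-1}$ by attaching $S_i\times I$ in three steps. First attach $(X_i\cap Y_i)\times I$ along its top and bottom; this is a one-handle. Next attach the balls $\overline{X_i-Y_i}\times I$ and $\overline{Y_i-X_i}\times I$. Each is attached along a disk, consisting of one horizontal face and two vertical faces. Finally, $S_i$ is $X_i\cup Y_i$ together with a collar, so what remains is a collar on the annulus $\partial(X_i\cup Y_i)\times I$. Only the first step changes the homeomorphism type. Hence $M_i$ is a handlebody of genus $i+1$.

Let $u_0$ be the generator of $\pi_1(M_0)$ given by the core of $Z_0$, and suppose inductively that $u_{i-1}$ represents the core of $Z_{i-1}$. By van Kampen's theorem, $\pi_1(M_i)$ is obtained from $\pi_1(M_{i-1})$ by adding generators $x_i,y_i,t_i$ and the relations
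\[
x_i=u_{i-1},\qquad y_i=t_iu_{i-1}t_i^{-1}.
\]
So $\pi_1(M_i)=\pi_1(M_{i-1})*\langle t_i\rangle$, and the core of $Z_i$ is represented by $[x_i,y_i]=u_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:solv}]
Let $F=\pi_1(M_K)$. By Lemmas~\ref{Lem:glue} and~\ref{Lem:chain},
\begin{equation}\label{Eqn:crit}
\alpha\text{ certifies }M_K
\quad\iff\quad
\text{none of }\alpha(u_0),\ldots,\alpha(u_{K-1})\text{ has eigenvalue }1.
\end{equation}

The terms of the derived series are normal, so \eqref{Eqn:rec} gives $u_i\in F^{(i)}$ by induction. If $\alpha$ is solvable of derived length less than $K$, then $\alpha(u_{K-1})=1$, and $\alpha$ does not certify $M_K$.

To see that $M_K$ is taut, let $G\subset\SU(2)$ be the binary icosahedral group, so that $G/\{\pm1\}$ is the simple group of order $60$. In a nonabelian simple group, a nontrivial element cannot commute with all of its conjugates, since they generate the group. Define $\beta:F\to G$ on the basis as follows. Pick $\beta(u_0)\ne\pm1$. Given $\beta(u_{i-1})\ne\pm1$, pick $\beta(t_i)$ so that the commutator $\beta(u_i)$ in \eqref{Eqn:rec} is again different from $\pm1$. The only element of $\SU(2)$ with eigenvalue $1$ is the identity. So $\beta$ certifies $M_K$ by \eqref{Eqn:crit}, and $M_K$ is taut by Theorem~\ref{Thm:FK}.

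This proves Nichols's theorem, and it remains to arrange a single suture. Thicken the sutures of a sutured handlebody $M$ to annuli $\gamma\times I$. Form $N$ by attaching a \emph{sutured one-handle} $B\times I$, where $B$ is a band whose ends are glued, compatibly with orientations, to arcs in two different sutures. This merges the two sutures and raises the genus by one. We have $R_+(N)=R_+(M)\cup(B\times1)$, and $N$ deformation retracts to $M\cup(B\times1)$; likewise for $R_-$ and $B\times0$. By excision,
\[
H_*(N,R_\pm(N);E_\alpha)\cong H_*(M,R_\pm(M);E_\alpha).
\]
Thus a representation of $\pi_1(N)=\pi_1(M)*\Z$ certifies $N$ exactly when its restriction certifies $M$. Every representation of $\pi_1(M)$ extends, and restriction does not increase derived length. So adding such handles to $M_K$ preserves both the existence of a certifying representation, hence tautness, and the obstruction. Now $M_K$ has $K+2$ sutures coming from $\partial S$ and $4K$ from $\partial A$. After $5K+1$ handles there is one suture, and the genus is $6K+2$.
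\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:dim}]
The trivial representation has derived length $0$, and a one-dimensional representation has derived length at most $1$. This gives (1) and (2).

For (3), we use Zassenhaus's theorem~\cite{zassenhaus}: for each $n$, the derived lengths of the solvable subgroups of $\GL_n(\C)$ have a finite maximum $d(n)$. The function $d$ is nondecreasing. Put $d(0)=0$, and let $\varphi(K)$ be the largest $n\le K$ with $d(n)<K$. Then $\varphi(K)\to\infty$, and every solvable representation of dimension at most $\varphi(K)$ has derived length less than $K$.
\end{proof}

\begin{remark}
The October 2018 version of \cite{nichols} announces one further result, its Theorem~1.4, on which the others do not depend. It asserts that the trivial representation certifies every taut genus-two handlebody with one suture. That statement is false, as a classical example shows; compare the comment following Theorem~4.2 in the introduction of \cite{AD}.

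The pretzel knot $P(-3,5,7)$ is nontrivial, and its standard genus-one Seifert surface has Seifert matrix $\left(\begin{smallmatrix}1&3\\2&6\end{smallmatrix}\right)$; see \cite[Chapter~6]{lickorish}. A neighborhood of this surface is a neighborhood of a planar theta graph, so its complement $M$ is a genus-two handlebody with one suture. It is taut because the surface has minimal genus. But the Seifert matrix represents $H_1(R_+;\Z)\to H_1(M;\Z)$, and it is singular.
\end{remark}

\end{document}
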